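\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Cx{\mathbb{C}}
\newcommand\bP{\mathbb{P}}
\newcommand\bL{\mathbb{L}}
\newcommand\bT{\mathbb{T}}
\renewcommand\H{\mathrm{H}}
\newcommand\sO{\mathscr{O}}
\newcommand\sE{\mathscr{E}}
\newcommand\sF{\mathscr{F}}
\newcommand\sK{\mathscr{K}}
\newcommand\sN{\mathscr{N}}
\newcommand\sR{\mathscr{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cV{\mathcal{V}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\fX{\mathfrak{X}}
\newcommand\fm{\mathfrak{m}}
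\newcommand\ft{\mathfrak{t}}
\newcommand\fu{\mathfrak{u}}
\newcommand\oR{\mathbf{R}}
\newcommand\ten{\otimes}
\newcommand\co{\colon\thinspace}
\newcommand\ctr{\mathbin{\lrcorner}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Symm}{Symm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Semiregular representatives]{Semiregular representatives as a consequence of Borel's vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the semiregularity theorem. Let $X$ be a smooth projective complex variety of dimension at least $3$ with $\H^1(X,\sO_X)=0$. A ring of Hodge classes containing a polarisation lifts to $K$-theory along its Hodge locus if and only if it is generated by the K\"unneth components of a smooth semiregular subvariety of the product of $X$ with projective spaces. If also $\H^2(X,\sO_X)=0$, then for classes of dimension $3\le d<\frac12\dim X$ the subvariety can be found in $X$ itself.

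In that range, this determines exactly when Bloch's problem of finding semiregular representatives has a solution. It also shows that the variational Hodge conjecture is equivalent to an existence statement for smooth subvarieties with $\H^1(\sN)=0$. The construction removes superfluous obstructions by encoding the equations of a family in an arithmetic group, whose cohomology is controlled by Borel's theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Bloch \cite{Bloch} called a local complete intersection $Z$ of codimension $p$ in a smooth projective complex variety $X$ \emph{semiregular} when a natural map
\[
\tau\co \H^1(Z,\sN_{Z/X})\to \H^{p+1}(X,\Omega_X^{p-1})
\]
is injective. He proved that such a $Z$ follows any deformation of $X$ over a smooth base on which $[Z]$ stays a Hodge class. Grothendieck's variational Hodge conjecture \cite{Groth} therefore holds for a class $\alpha$ on a polarised variety $(X,h)$ as soon as some $a\alpha+bh^p$ with $a\neq0$ is the class of a semiregular subvariety. He left open the problem of finding such representatives for $p>1$ \cite[\S 7]{Bloch}.

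The deformation theory has since been completed. Buchweitz and Flenner \cite{BF} extended it to sheaves and complexes, Pridham \cite{Pri} proved that the semiregularity map computes the Hodge-theoretic obstruction over arbitrary Artinian bases, and Perry \cite{Perry} has treated equivariant noncommutative varieties.

Much less is known about existence. Dan and Kaur \cite{DK} make a given variety semiregular by choosing the ambient hypersurface. Markman \cite{Markman} obtained the Hodge conjecture for abelian fourfolds from special semiregular sheaves on abelian sixfolds. Thomas \cite{Thomas} showed that one general way of representing algebraic classes, by nodal hypersurfaces, gives large obstruction spaces, and a recent attempt to construct semiregular complexes by mirror symmetry has been withdrawn (see \cite{LS}). Even for a class known to stay algebraic, there has been no general reason for a semiregular representative to exist.

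In this paper, we show that such representatives do exist. Let $\cA$ be a graded $\Q$-algebra of Hodge classes on $X$ containing an ample class $h$. By a \emph{semiregular representative} of $\cA$ we mean a smooth connected semiregular subvariety $Z\subset X\times P$, for $P$ a product of projective spaces, such that the K\"unneth components of $[Z]$ in $\H^*(X,\Q)$ generate $\cA$. Write $\fX$ for the restriction of the Kuranishi family of $X$ to the formal Hodge locus of $\cA$, which may be singular or non-reduced. The following combines Theorems \ref{mainthm} and \ref{insidethm}.

\begin{theorem*}
Assume that $n=\dim X\ge3$ and $\H^1(X,\sO_X)=0$. Then $\cA$ has a semiregular representative if and only if it lies in the image of
\[
\ch\co K_0(\fX)\ten\Q\to \H^*(X,\Q).
\]
Suppose also that $\H^2(X,\sO_X)=0$ and $\cA=\Q[h,\alpha]$, for $\alpha$ of codimension $p$ with $3\le n-p<n/2$. Then these conditions hold if and only if $a\alpha+bh^p$ is the class of a smooth connected semiregular subvariety of $X$, for some $a,b\in\Q$ with $a\ne0$.
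\end{theorem*}

Necessity of the condition on $K_0$ is the semiregularity theorem of \cite{Pri}; the new statement is its sufficiency. If the Hodge locus is smooth, the condition just says that the classes stay algebraic along it (Lemma \ref{smoothlemma}). For the very general member of a complete polarised family, the theorem thus applies unconditionally to all algebraic classes (Corollary \ref{generalcor}). The hypothesis on $\H^1(X,\sO_X)$ can be weakened enough to cover abelian varieties of Weil type, and squares of arbitrary abelian varieties (Corollary \ref{abcor}).

The variational Hodge conjecture for arbitrary families reduces to the range of the second statement. This gives the following (Corollary \ref{vhccor}).

\begin{theorem*}
The variational Hodge conjecture is equivalent to this assertion. Let $(X,h)$ be a smooth polarised variety with $\H^1(\sO_X)=\H^2(\sO_X)=\H^2(T_X)=0$, and let $\alpha$ be an algebraic class of codimension $p$, with $3\le \dim X-p<\frac12\dim X$, which stays Hodge on all small deformations of $X$. Then some $a\alpha+bh^p$ with $a\neq0$ is the class of a smooth subvariety $V\subset X$ with
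\[
\H^1(V,\sN_{V/X})=0.
\]
\end{theorem*}

So if the conjecture is true, each case of it is an instance of Kodaira's stability theorem \cite{Kodaira} on an auxiliary variety. We prove no new case of the conjecture itself: our construction starts from classes which already deform, and the subvarieties it produces are very large.

The difficulty is that $\tau$ must be injective on all of $\H^1(\sN)$, a space usually much larger than the set of obstructions which occur. We arrange that every class is an actual obstruction, apart from an explicit contribution of $P$. The semiregularity theorem then identifies $\tau$ with a Hodge-theoretic map, which is injective because the Hodge locus is maximal. Markman likewise proves semiregularity in his examples by comparing the obstruction space with deformations of the ambient variety.

The main step concerns an arbitrary quasi-projective $\Q$-scheme $Y$. We find a family of vector bundles $\sE_y$ on a power of the quintic del Pezzo surface, parametrised by $Y$, with
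\[
\Ext^i_Y(\sO_y,\sO_y)\cong\Ext^i(\sE_y,\sE_y)\qquad(i\le2)
\]
(Proposition \ref{bundleprop}). This is in the spirit of Vakil's Murphy's law \cite{Vakil}, but it controls the obstruction space as well as the moduli space. Points of $Y$ give modules over a finite-dimensional algebra, by truncation as in \cite{CFK}. These give representations of an arithmetic group, hence local systems on a finite simplicial complex, and finally vector bundles. The passage to the group uses Borel's vanishing theorem, together with the invariant theory by which Loday--Quillen \cite{LQ} and Goodwillie \cite{Good} relate matrix homology to cyclic homology. The passage to bundles uses universal extensions of line bundles, as in \cite{HP}; compare Orlov's realisations of directed algebras \cite{Orlov}. The subvariety is obtained by projectivising these bundles over a variety fibred over $X$.

\subsection*{Notation and conventions}

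For a $\Q$-scheme $Y$, we write $Y_{\Cx}=Y\ten_\Q\Cx$. Cotangent complexes $\bL$ are taken over $\Cx$, after this base change where necessary. For $y\in Y(\Cx)$ we set $T^i_yY=\Ext^i(\bL_Y,\sO_y)$, where $\sO_y$ is the skyscraper sheaf. Thus $T^0_yY$ is the Zariski tangent space, and $T^1_yY$ classifies square-zero extensions by $\sO_y$. We use the obstruction theory of \cite[Ch.~III, IV]{Illusie}.

The bundle $\pi\co\bP(E)\to X$ parametrises rank one quotients, and has tautological class $\zeta_E$. The Segre classes are $s_j(E)=\pi_*\zeta_E^{\operatorname{rk}E-1+j}$; they generate the same $\Q$-algebra as the Chern classes. Tate twists are omitted.

\section{Families without superfluous obstructions}

\subsection{Point modules}

Let $Y\subset\bP^e_\Q$ be a non-empty locally closed subscheme. Put $L=\sO_Y(1)$, and let $R=\bigoplus R_a$ be the homogeneous coordinate ring of its closure, so $R_0=\Q$.

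\begin{definition}
For $m\ge0$, let $\Lambda=\bigoplus_{0\le a\le b\le m}\Lambda_{ba}$ be the triangular matrix algebra with $\Lambda_{ba}=R_{b-a}$. For a sheaf $\sF$ of finite length on $Y_\Cx$, define the $\Lambda_\Cx$-module
\[
M(\sF)=\bigoplus_{a=0}^m\H^0(\sF\ten L^a).
\]
\end{definition}

Exact functors induce maps on Ext groups which respect Yoneda products. Ext groups of finite length sheaves can be calculated in the category of such sheaves, so this applies to $M$.

\begin{lemma}\label{pointlemma}
For $m$ large, $M$ induces isomorphisms
\[
\Ext^i(\sO_y,\sO_y)\to\Ext^i_{\Lambda_\Cx}(M(\sO_y),M(\sO_y))
\]
for all $y\in Y(\Cx)$ and all $i\le2$.
\end{lemma}

\begin{proof}
The graded $\sO_Y\ten R$-module $\bigoplus_{a\ge0}L^a$ is generated in degree $0$ and flat over $Y$. On each member of a finite affine cover of $Y$, resolve it by finitely generated free graded modules with generators in non-negative degrees. Choose $m$ to bound the degrees of the generators in the first four terms of these resolutions.

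Restriction to $y$ gives a free resolution $P_\bullet$ of the graded $R_\Cx$-module $\tilde M=\bigoplus_{a\ge0}L^a_y$. Sheafifying $P_\bullet$ gives a locally free resolution of $\sO_y$. For $a\geq 0$, the degree-preserving maps $R_\Cx(-a)\to\tilde M$ form the space $L^a_y=\Hom(L^{-a},\sO_y)$. Hence sheafification identifies the graded Ext groups of $\tilde M$ with $\Ext^*(\sO_y,\sO_y)$. The inverse is induced by $\sF\mapsto\bigoplus_{a\ge0}\H^0(\sF\ten L^a)$.

Truncation to degrees at most $m$ is exact, and takes $P_\bullet$ to a projective resolution of $M(\sO_y)$ over $\Lambda_\Cx$. By our choice of $m$, it does not change $\Hom(P_i,\tilde M)$ for $i\le3$.
\end{proof}

\subsection{Borel's theorem}

The following is a special case of Borel's results \cite{Borel1}, \cite[\S4]{Borel2}; see \cite{LiSun} for a range independent of the representation.

\begin{theorem}\label{borelthm}
For all sufficiently large $r$, and every finite-dimensional algebraic representation $W$ of $\SL_r(\Cx)$,
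\[
\H^1(\SL_r(\Z),W)=\H^2(\SL_r(\Z),W)=0.
\]
\end{theorem}

Fix such an $r\ge5$, and fix $m$ as in Lemma \ref{pointlemma}. The image of $\Z[x_0,\ldots,x_e]$ in $R$ gives lattices $\Lambda_{ba,\Z}\subset\Lambda_{ba}$, closed under multiplication.

\begin{definition}
Take copies $V_0,\ldots,V_m$ of $\Z^r$, and let $G=\prod_a\SL(V_a)$. Form the nilpotent associative ring and the group
\[
\fu_\Z=\bigoplus_{a<b}\Hom(V_a,V_b)\ten\Lambda_{ba,\Z},\qquad \Gamma=(1+\fu_\Z)\rtimes G(\Z).
\]
For a finite-dimensional $\Lambda_\Cx$-module $M=\bigoplus M_a$, let $\Phi M=\bigoplus_aV_a\ten M_a$, with its natural action of $\Gamma$.
\end{definition}

\begin{lemma}\label{grouplemma}
The exact functor $\Phi$ is fully faithful. If $M$ is projective, then $\H^i(\Gamma,\Hom(\Phi M,\Phi N))=0$ for $i=1,2$ and all $N$.
\end{lemma}

\begin{proof}
Put $W=\Hom(\Phi M,\Phi N)$ and $\fu=\fu_\Z\ten\Cx$. The group $1+\fu_\Z$ is a lattice in a unipotent group acting algebraically on $W$. Van Est's theorem \cite[Ch.~VII]{Rag} therefore gives $G(\Z)$-equivariant isomorphisms $\H^j(1+\fu_\Z,W)\cong\H^j(\fu,W)$ with Lie algebra cohomology. These are algebraic representations of $G$. By Theorem \ref{borelthm}, the K\"unneth formula and Zariski density of $G(\Z)$, the Hochschild--Serre spectral sequence gives injections
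\[
\H^j(\Gamma,W)\hookrightarrow\H^j(\fu,W)^G\qquad(j\le2),
\]
bijective for $j=0$. It suffices to identify the target with $\Ext^j_{\Lambda_\Cx}(M,N)$.

These Ext groups are calculated by the reduced bar complex
\[
C^j=\bigoplus_{a_0<\cdots<a_j}\Hom(\Lambda_{a_ja_{j-1}}\ten\cdots\ten\Lambda_{a_1a_0}\ten M_{a_0},N_{a_j}).
\]
An element $c\in C^j$ gives a Hochschild cochain of $\fu$ with values in $W$, by
\[
(\phi_j\ten x_j,\ldots,\phi_1\ten x_1)\mapsto\phi_j\cdots\phi_1\ten c(x_j,\ldots,x_1,-)
\]
on composable strings, and zero on other strings. Antisymmetrising, we obtain a map of complexes $C^\bullet\to(\bigwedge^\bullet\fu^*\ten W)^G$. We claim that it is bijective in degrees $j\le3$.

The space $\bigwedge^j\fu^*\ten\Hom(V_a\ten M_a,V_b\ten N_b)$ is a sum indexed by multisets of $j$ arrows $a'\to b'$ with $a'<b'$. Add an arrow $b\to a$ to such a multiset. The centre $\mu_r$ of $\SL(V_c)$ acts on the summand with weight equal to the number of arrows leaving $c$, minus the number entering it. This has absolute value at most $4<r$, so it vanishes for every $c$ if the summand has invariants. The graph is then a union of directed cycles with disjoint sets of arrows. Each cycle must use the added arrow, so there is only one. Thus the original arrows form a path $a=a_0<\cdots<a_j=b$. Each vertex $c$ on the path contributes $V_c\ten V_c^*$, whose invariants are spanned by the identity. This proves the claim, and the lemma follows because $G$ is reductive.
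\end{proof}

\subsection{Vector bundles}

Let $D$ be the blow-up of $\bP^2$ at four general points, and put $F=D^\nu$. Then $\oR\Gamma(F,\sO_F)=\Cx$ and $\oR\Gamma(F,T_F)=0$.

\begin{lemma}\label{posetlemma}
Let $K$ be a finite simplicial complex with $\nu$ vertices. There is an exact functor $\Psi$ from local systems of finite-dimensional complex vector spaces on $K$ to vector bundles on $F$, with
\[
\Ext^i_F(\Psi W,\Psi W')\cong\H^i(K,\Hom(W,W'))
\]
for all $i$, the isomorphism for $i=0$ being induced by $\Psi$.
\end{lemma}

\begin{proof}
A local system gives vector spaces $W_\sigma$ for the simplices $\sigma$, with compatible isomorphisms $W_\sigma\to W_\rho$ for $\sigma\subset\rho$. Any set lying between two simplices is a simplex. We may therefore extend $W$ by zero to a representation of the poset of all subsets of $\{1,\ldots,\nu\}$. Ext groups between these representations are calculated by the bar complex with terms
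\[
\bigoplus_{\sigma_0\subsetneq\cdots\subsetneq\sigma_j}\Hom(W_{\sigma_0},W'_{\sigma_j}).
\]
Only chains of simplices contribute, so this is the cochain complex of the barycentric subdivision of $K$ with coefficients in $\Hom(W,W')$.

It remains to embed representations of the poset in vector bundles. For exceptional curves $C_i\subset D$, set $J=\sO_D(C_1-C_2-C_3)$. The derived direct images of $J$ and $J^{-1}$ on $\bP^2$ are the ideal sheaves of two points and of one point respectively. So $J^{-1}$ has no cohomology, while that of $J$ is $\Cx$ in degree $1$. Let
\[
0\to J\to Q\to\sO_D\to0
\]
be the non-split extension. Then $\oR\Hom(Q,J)=0$, and each of $\oR\Hom(J,J)$, $\oR\Hom(J,Q)$ and $\oR\Hom(Q,Q)$ is $\Cx$ in degree $0$.

Let $Q_\sigma$ be the external tensor product with factor $J$ for $i\in\sigma$ and $Q$ for $i\notin\sigma$. Then $\oR\Hom(Q_\rho,Q_\sigma)$ is $\Cx$ for $\sigma\subset\rho$, spanned by the inclusion, and is zero otherwise. These are exactly the morphisms between the indecomposable projective representations of the poset. Let $\Psi$ be the right exact functor sending the projective generated at $\sigma$ to $Q_\sigma$.

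Write $J_\rho=\bigotimes_{i\in\rho}\pr_i^*J$. Local splittings of $Q$ give $Q_\sigma\cong\bigoplus_{\rho\supset\sigma}J_\rho$, and hence $\Psi W\cong\bigoplus_\rho W_\rho\ten J_\rho$ locally on $F$, naturally in $W$. Thus $\Psi$ is exact and takes values in vector bundles. Since it preserves Ext groups between projectives, finite projective resolutions show that it preserves all Ext groups.
\end{proof}

Note that $\Psi W$ has a natural filtration with quotients $W_\rho\ten J_\rho$.

\begin{proposition}\label{bundleprop}
For some $\nu$, there is a vector bundle $\sE$ on $Y_\Cx\times F$ such that the functor $\sF\mapsto\pr_{F*}(\sE\ten\sF)$ on finite length sheaves induces isomorphisms
\[
\Ext^i(\sO_y,\sO_y)\to\Ext^i_F(\sE_y,\sE_y)
\]
for all $y\in Y(\Cx)$ and $i\le2$. It is an iterated extension of line bundles of the form $L^a\boxtimes J_\rho$.
\end{proposition}

\begin{proof}
The arithmetic group $\Gamma$ has a classifying space with finite skeleta \cite[\S 11]{BS}. We can thus choose a finite connected simplicial complex $K$ with $\pi_1K=\Gamma$ and $\pi_2K=0$. Its cohomology with local coefficients agrees with that of $\Gamma$ in degrees at most $2$.

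By Lemmas \ref{grouplemma} and \ref{posetlemma}, $\Psi\Phi$ is exact and fully faithful, and $\Ext^i(\Psi\Phi P,\Psi\Phi N)=0$ for $P$ projective and $i=1,2$. For any module $M$, choose an exact sequence $0\to M'\to P\to M\to0$ with $P$ projective. The long exact sequences show that $\Psi\Phi$ is bijective on $\Ext^1$, and then that it is bijective on $\Ext^2$.

The constructions $\Phi$ and $\Psi$ also apply to modules in coherent sheaves on $Y_\Cx$, and commute with tensor products by such sheaves. Set $\sE=\Psi\Phi(\bigoplus_{a=0}^mL^a)$. The functor in the statement is then $\Psi\Phi M$, so Lemma \ref{pointlemma} completes the proof.
\end{proof}

\subsection{Obstructions}

The family $\sE$ has Kodaira--Spencer maps
\[
\kappa^i\co T^i_yY\to\Ext^{i+1}_F(\sE_y,\sE_y)\qquad(i=0,1),
\]
where $\kappa^1$ sends a square-zero extension to the obstruction to extending $\sE$ over it.

\begin{corollary}\label{kscor}
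The bundle $\sE_y$ is simple, $\kappa^0$ is bijective, and $\kappa^1$ is injective. The Yoneda product induces an isomorphism $\bigwedge^2T^0_yY\to\operatorname{coker}\kappa^1$.
\end{corollary}

\begin{proof}
The first two statements are the cases $i=0,1$ of Proposition \ref{bundleprop}. Write the completed local ring at $y$ as $O=P/I$, for a power series ring $P$ and $I\subset\fm_P^2$. Then $T^1_yY=(I/\fm_PI)^*$, and a non-zero element $\phi$ corresponds to the extension $O^+=P/\ker\phi$. Let $A^+\to A$ be the quotient of $O^+\to O$ by a large power of the maximal ideal. The obstruction $\kappa^1(\phi)$ is, up to sign, the Yoneda class obtained by tensoring $\sE$ with the exact sequence of $A$-modules
\[
0\to\Cx\to\fm_{A^+}\to A\to\Cx\to0.
\]
By the proposition, it suffices to consider the class $\epsilon(\phi)\in\Ext^2_O(\Cx,\Cx)$ of this sequence.

Under $\Ext^2_O(\Cx,\Cx)\cong\Ext^1_O(\fm_O,\Cx)$, it becomes the extension $\fm_{O^+}$. This does not split, because its kernel lies in $\fm_{O^+}^2$, so $\epsilon$ is injective. As an extension of $P$-modules it is the restriction of $O^+\to O$, so $\epsilon(\phi)$ maps to zero in $\Ext^2_P(\Cx,\Cx)$. The algebra map
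\[
\Ext^*_O(\Cx,\Cx)\to\Ext^*_P(\Cx,\Cx)=\textstyle\bigwedge^*T^0_yY
\]
is bijective in degree $1$, and hence surjective. Finally, $\dim\Ext^2_O(\Cx,\Cx)=\dim\bigwedge^2T^0_yY+\dim T^1_yY$ by \cite[Theorem 2.3.2]{BH}. Thus the image of $\epsilon$ is the whole kernel in degree $2$.
\end{proof}

The remaining classes $\bigwedge^2T^0_yY$ will be removed by a blow-up. We first fix notation which allows singular bases.

\begin{definition}
Let $S$ be of finite type over $\Cx$, with a point $s$, and let $\cV$ be smooth over $S$, with fibre $V$ at $s$. Define a complex on $V$ by
\[
\bT_\cV=\tau^{\le1}\oR\mathscr{H}\!om_{\sO_V}(\bL_\cV\ten^{\mathbf L}\sO_V,\sO_V).
\]
\end{definition}

If $S$ is smooth, this is just $T_\cV|_V$. In general it has locally free cohomology sheaves, with fibres $T^0_x\cV$ and $T^1_x\cV$ at $x\in V$, and $\H^1(V,\bT_\cV)$ classifies square-zero extensions of $\cV$ by $\sO_V$. For a smooth morphism $u\co\cV\to\cV'$ and a closed immersion $\cV\subset\cV''$ of smooth $S$-schemes, we have exact triangles
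\begin{equation}\label{triangles}
T_{V/V'}\to\bT_\cV\to u^*\bT_{\cV'},\qquad \bT_\cV\to\bT_{\cV''}|_V\to\sN_{V/V''}.
\end{equation}
The resulting map $\H^1(V'',\bT_{\cV''})\to\H^1(V,\sN_{V/V''})$ gives the obstruction to extending the subscheme $\cV$.

\begin{theorem}\label{familythm}
Let $S$ be an affine scheme of finite type over $\Q$, let $Y\to S$ be smooth and projective with geometrically connected fibres, and let $L$ be very ample on $Y$. There are a smooth projective morphism $q\co\cZ\to Y_\Cx$ with rational fibres and a $q$-ample line bundle $H$, with the following properties. For every $s\in S(\Cx)$, writing $X=Y_s$ and $Z=\cZ_s$:
\begin{enumerate}
\item $Z$ is birational to the product of $X$ with a projective space, and $q_*(c_1(H)^j)$ lies in $\Q[c_1(L)]\subset\H^*(X,\Q)$ for all $j$;
\item $\H^i(Z,\bT_\cZ)=0$ for $i\le2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use $L$ to embed $Y$ in some $\bP^e_\Q$, with $e\ge2$ and with non-dense image. Choose finitely many rational points outside its closure, so that no non-zero vector field or bivector field on $\bP^e$ vanishes at all of them. Their blow-up $B$ has $\H^0(T_B)=\H^0(\bigwedge^2T_B)=0$.

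Let $Y'$ be the blow-up of $Y\times B$ along the graph of $Y\to B$. It is smooth over $Y$, with fibre $\mathrm{Bl}_yB$ at $y$. Choose a very ample line bundle $L'$ on $Y'$ which is a combination of $L$, line bundles on $B$ and the exceptional divisor. Apply Proposition \ref{bundleprop} to $(Y',L')$, and set
\[
\cZ=\bP(\sE)\to Y'_\Cx\times F\to Y'_\Cx\to Y_\Cx.
\]
Take $H$ to be a $q$-ample combination of $\zeta_\sE$, $L'$ and line bundles on $F$.

The Segre classes of $\sE$ are polynomials in $c_1(L')$ and divisor classes on $F$. The normal bundle of the graph is $T_{\bP^e}|_Y$, and line bundles on $B$ restrict to powers of $L$ on it. Pushing forward one step at a time gives (1).

For (2), write $X'=Y'_s$ and $q'\co Z\to X'$, and put
\[
\Theta=\mathscr H^0\bT_{Y'},\qquad \sR^i=R^iq'_*T_{Z/X'},\qquad \sK^i=R^iq'_*\bT_\cZ.
\]
Since $T_F$ has no cohomology, the tangent bundle of the fibre $\bP(\sE_x)$ has the same cohomology as the trace-free endomorphism bundle of $\sE_x$. By Corollary \ref{kscor}, its dimensions in degrees at most $2$ are constant on $X'$. Hence $\sR^0=0$, and $\sR^1,\sR^2$ are vector bundles with fibres $\Ext^i(\sE_x,\sE_x)$. The first triangle in \eqref{triangles} gives an exact sequence
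\[
0\to\sK^0\to\Theta\xrightarrow{\kappa^0}\sR^1\to\sK^1\to\mathscr H^1\bT_{Y'}\xrightarrow{\kappa^1}\sR^2\to\sK^2\to0.
\]
Corollary \ref{kscor} now shows that $\sK^0=\sK^1=0$ and $\sK^2\cong\bigwedge^2\Theta$. By the Leray spectral sequence, it remains to prove that $\bigwedge^2\Theta$ has no non-zero sections.

This holds already on each fibre $C=\mathrm{Bl}_yB$ of $X'\to X$. With $U=T^0_yY$, we have an extension
\[
0\to T_C\to\Theta|_C\to U\ten\sO_C\to0.
\]
Its class is the Kodaira--Spencer map $U\subset T_yB\to\H^1(T_C)$, which is injective because $\H^0(T_B)=0$. The bundle $\bigwedge^2\Theta|_C$ is filtered with quotients $\bigwedge^2T_C$, $U\ten T_C$ and $\bigwedge^2U\ten\sO_C$. The first two have no sections, and the connecting map $\bigwedge^2U\to U\ten\H^1(T_C)$ is injective.
\end{proof}

\section{Semiregular subvarieties}

From now on, $X$ is a smooth connected projective complex variety of dimension $n\ge3$, and $\cA=\bigoplus\cA^p$ is a graded $\Q$-algebra of Hodge classes, $\cA^p\subset\H^{2p}(X,\Q)$, containing an ample class $h$.

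\subsection{Hodge loci}

Let $A^+\to A$ be a surjection of local Artinian $\Cx$-algebras with kernel $\Cx$, and let $X^+$ be a deformation of $X$ over $A^+$. Then $\H^*_{\mathrm{dR}}(X^+/A^+)\cong\H^*(X,\Cx)\ten A^+$, and its Hodge filtration $F^\bullet$ consists of free summands and commutes with base change. If the horizontal lift $a\ten1$ of $a\in\H^{2p}(X,\Q)$ lies in $F^p$ over $A$, then its reduction modulo $F^p$ over $A^+$ is an element
\[
\delta(a)\in\H^{2p}(X,\Cx)/F^p.
\]
Since the filtration is multiplicative, $\delta(ab)=a\,\delta(b)+\delta(a)\,b$.

We use the semiregularity theorem in the following form; see \cite[Corollary 2.25 and its proof, Remarks 2.27 and 2.29]{Pri}.

\begin{theorem}\label{srthm}
The horizontal lift of $\ch_p$ of a vector bundle on $X^+\ten A$ lies in $F^p$ over $A$. A line bundle on $X^+\ten A$ extends to $X^+$ if and only if $\delta(c_1)=0$.

Let $V\subset X$ be a smooth subvariety of codimension $p$, with a flat deformation in $X^+\ten A$. Let $o\in\H^1(\sN_{V/X})$ be the obstruction to extending this to $X^+$. Then the horizontal lift of $[V]$ lies in $F^p$ over $A$, and $\delta[V]$ equals $\tau(o)\in F^{p-1}/F^p$, up to a non-zero normalising constant.
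\end{theorem}

\begin{definition}
The \emph{Hodge locus} $\Sigma$ of $\cA$ is the closed analytic subspace of the Kuranishi space $(\Def X,0)$ on which the horizontal lift of each $\cA^p$ lies in $F^p$. Its Zariski tangent space is
\[
\ft=\{\xi\in\H^1(X,T_X): \xi\ctr a=0\text{ for all }a\in\cA\}.
\]
By Theorem \ref{srthm}, line bundles with classes in $\cA^1$ extend to the formal family over $\Sigma$. That family thus comes from a smooth projective scheme $\fX$ over $\hat\sO_{\Sigma,0}$. Say that $\cA$ is \emph{liftable} if it lies in the image of $\ch\co K_0(\fX)\ten\Q\to\H^*(X,\Q)$.
\end{definition}

This image is a graded subring, as one sees using Adams operations. Our hypothesis on $(X,\cA)$ will be:
\begin{itemize}
\item[$(\dagger)$] either $\H^1(X,\sO_X)=0$, or $\Sigma$ is smooth and the cup product $\H^1(X,\sO_X)\ten\ft\to\H^2(X,T_X)$ is injective.
\end{itemize}

\subsection{Models over $\Q$}

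Theorem \ref{familythm} needs a family defined over $\Q$. Liftability provides one.

\begin{lemma}\label{modellemma}
Assume that $\cA$ is liftable. Then there are an affine $\Q$-scheme $S$ of finite type, a point $s\in S(\Cx)$, and a smooth projective morphism $Y\to S$ with geometrically connected fibres, whose analytic germ at $s$ is the family over $\Sigma$. Moreover, there is a finite set of vector bundles $E$ on $Y$ whose Segre classes on $X$ lie in $\cA$ and generate it. This set includes bundles $\sO\oplus L_i$, for ample line bundles $L_i$ whose classes span $\cA^1$.
\end{lemma}

\begin{proof}
We first find the bundles on $\fX$. The $L_i$ exist because $\cA^1$ is spanned by ample classes. A non-zero multiple of any $a\in\cA$ is $\ch(E')-\ch(E'')$ for vector bundles $E',E''$ on $\fX$. Embed $E''$ as a subbundle of a sum of copies of a power of $L_1$, with quotient $Q$. Then $\ch(E'\oplus Q)$ differs from that multiple of $a$ by a polynomial in $c_1(L_1)$. Doing this for a basis of $\cA$ gives the required set.

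Now apply the approximation theorem of Conrad and de Jong \cite{CdJ}, \cite[Tag 07XB]{Stacks}. It gives a family with bundles over a pointed affine $\Cx$-scheme $(S_0,s_0)$ of finite type, agreeing with ours to first order, and such that the local rings of $S_0$ and $\Sigma$ have the same Hilbert function. Any classifying map $(S_0,s_0)\to\Def X$ is injective on tangent spaces, so is a closed immersion of germs. It factors through $\Sigma$ by Theorem \ref{srthm}. Equality of Hilbert functions makes it an isomorphism onto $\Sigma$.

Spread these data out to an affine scheme $S_1$, flat and of finite type over a smooth affine $\Q$-variety $U$, with fibre $S_0$ at $u\in U(\Cx)$. The bundles extend over $S_1$, so a classifying map for the germ $(S_{1,\Cx},s_0)$ again factors through $\Sigma$. The resulting map of germs
\[
S_{1,\Cx}\to\Sigma\times U_\Cx
\]
is an isomorphism, since both sides are flat over $U_\Cx$ and it is an isomorphism over $u$. Choose $u'\in U(\bar\Q)$ close to $u$, and let $s$ correspond to $(0,u')$. Take $S$ to be the fibre of $S_1$ over the closed point of $U$ determined by $u'$. The Segre classes on $Y_s\cong X$ are unchanged, being locally constant.
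\end{proof}

\begin{lemma}\label{smoothlemma}
If $\Sigma$ is smooth, then $\cA$ is liftable if and only if its classes are algebraic on all fibres over a neighbourhood of $0$ in $\Sigma$.
\end{lemma}

\begin{proof}
One implication follows from Lemma \ref{modellemma}. For the other, shrink $\Sigma$ to a ball over which the family is projective, and take $a\in\cA^p$. The relative Hilbert scheme has countably many components, each projective over $\Sigma$. By Baire's theorem, some irreducible space, projective and surjective over $\Sigma$, carries a family of rational cycles of class $a$. Cut this space by hyperplanes until it is generically finite over $\Sigma$, and push the cycle forward. We obtain an analytic cycle on the total space over $\Sigma$, whose class on a general fibre, and hence on $X$, is a non-zero multiple of $a$. The total space is smooth and projective over $\Sigma$, so the structure sheaves of the components have finite locally free resolutions near $X$. Completing along $X$ and taking $\ch_p$ gives the result.
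\end{proof}

For the next lemma, assume that $\cA$ is liftable and satisfies $(\dagger)$, and fix a model as in Lemma \ref{modellemma}.

\begin{lemma}\label{obslemma}
To each $\psi\in\H^1(X,\bT_Y)$ we can attach maps $\delta\co\cA^p\to\H^{2p}(X,\Cx)/F^p$, satisfying the Leibniz rule, with the following property. Let $P$ be a product of projective spaces, possibly a point. Let $\cV\subset Y_\Cx\times P$ be a closed subscheme, defined and smooth over a neighbourhood of $s$, whose fibre $V$ has class in $\cA\ten\H^*(P,\Q)$. Write $o_\psi\in\H^1(\sN_{V/X\times P})$ for the image of $\psi$. Then:
\begin{enumerate}
\item $\tau(o_\psi)=(\delta\ten1)[V]$, up to a non-zero constant;
\item if $\delta$ vanishes on $\cA$, then $o_\psi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first triangle in \eqref{triangles}, for $Y\to S$, gives an exact sequence
\begin{equation}\label{baseseq}
0\to\H^1(T_X)/\ft\to\H^1(X,\bT_Y)\to T^1_sS\oplus(\H^1(\sO_X)\ten\ft)\to\H^2(T_X).
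\end{equation}
In either case of $(\dagger)$, the image of $\psi$ lies in $T^1_sS$. It defines a square-zero extension $S^+$ of $S_\Cx$ by $\sO_s$. By \cite[III.2.2]{Illusie}, the extension $Y^+$ of $Y_\Cx$ defined by $\psi$ then maps to $S^+$, inducing the natural map $\sO_s\to\sO_X$ on ideals. So $Y^+$ is flat over $S^+$, and $o_\psi$ is the obstruction to extending $\cV$ to $Y^+\times P$.

Let $A^+\to A$ be the quotient of $\sO_{S^+,s}\to\sO_{S_\Cx,s}$ by a power of the maximal ideal, large enough that the kernel is still $\Cx$. This does not change the obstruction. Define $\delta$ using $X^+=Y^+\ten A^+$. Then (1) is Theorem \ref{srthm} for $X\times P$.

By versality, $X^+$ is induced by a map $\Spec A^+\to\Def X$ extending $\Spec A\to\Sigma$. If $\delta$ vanishes on $\cA$, this map factors through $\Sigma$, which is the germ of $S_\Cx$. Pulling $\cV$ back along it gives the extension required for (2).
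\end{proof}

\subsection{The converse theorem}\label{conversesn}

Keep the model of Lemma \ref{modellemma}, and let $Y_1$ be the fibre product over $Y$ of the $\bP(E)$. Apply Theorem \ref{familythm} to $Y_1\to S$, using a very ample combination of the $\zeta_E$ and $L_1$. We obtain a smooth projective morphism
\[
f\co\cZ\to Y_\Cx,\qquad\text{with}\quad \oR f_*\sO=\sO\quad\text{and}\quad\H^2(Z,\bT_\cZ)=0.
\]
Let $\Pi\subset\Pic\cZ$ be generated by $H$, the $\zeta_E$ and $L_1$. It contains relatively ample elements, and on the fibre over $s$, the map $f_*$ takes every polynomial in the classes of $\Pi$ into $\cA$.

Fix one of the bundles $E$, let $\rho$ be its rank, and let $e$ be the relative dimension of $Z\to\bP(E|_X)$. For an ample class $\eta$ on $Z$, of degree $d_\eta>0$ on the fibres of this map, we have
\begin{equation}\label{segre}
f_*(\eta^e\zeta_E^{\rho-1+j})=d_\eta\, s_j(E),\qquad f_*(\eta^{e-1}\zeta_E^{\rho-1+j})=0.
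\end{equation}

\begin{theorem}\label{mainthm}
Assume $(\dagger)$. Then $\cA$ has a semiregular representative if and only if it is liftable.
\end{theorem}

\begin{proof}
By Theorem \ref{srthm}, a semiregular representative $Z$ extends over every infinitesimal neighbourhood of $0$ in $\Sigma$, and so to a smooth family in $\fX\times P$. Its structure sheaf and the Adams operations give an element of $K_0(\fX\times P)\ten\Q$ with Chern character $[Z]$. Since $K_0(\fX\times P)=K_0(\fX)\ten K_0(P)$, the algebra $\cA$ is liftable.

Conversely, take $\cZ$ as above. Choose $H_1,\ldots,H_k\in\Pi$ spanning $\Pi\ten\Q$, all very ample and without higher cohomology on $Z$. Their complete linear systems give $g=(g_i)\co Z\to P=\prod P_i$. The embedding $(f,g)\co Z\to X\times P$ extends to $\cZ$ over a neighbourhood of $s$. Write $\eta_i$ for the hyperplane class of $P_i$, and for its pullback to $Z$. The K\"unneth components of $[Z]$ are the classes $f_*Q$, for monomials $Q$ in the $\eta_i$. They lie in $\cA$, and generate it by \eqref{segre}.

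It remains to prove semiregularity. The second triangle in \eqref{triangles} and the vanishing of $\H^2(Z,\bT_\cZ)$ give a surjection
\[
\H^1(X,\bT_Y)\oplus\bigoplus_i\H^1(Z,g_i^*T_{P_i})\to\H^1(Z,\sN_{Z/X\times P}).
\]
We may thus write any element of the target as $o_\psi+\bar v$, where $\bar v$ is the image of $v=(v_i)$. Contraction with $\eta_i$ is, up to a non-zero scalar, the connecting map of the Euler sequence. It therefore gives isomorphisms
\[
\H^1(Z,g_i^*T_{P_i})\cong\H^2(Z,\sO_Z)\cong\H^2(X,\sO_X);
\]
let $\beta_i$ be the image of $v_i$.

By the definition of $\tau$ through Serre duality \cite[\S 1]{Bloch}, $\tau(\bar v)$ pairs with a class $\omega$ on $X\times P$ to give $\pm\int_Zv\ctr\omega$. For $\gamma$ a class on $X$ and $Q$ a polynomial in the $\eta_i$, we have $v\ctr(\gamma Q)=\gamma\sum_i\beta_i\,\partial Q/\partial\eta_i$.

Now suppose that $\tau(o_\psi+\bar v)=0$. After rescaling all the $\beta_i$ by one non-zero constant, Lemma \ref{obslemma}(1) gives
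\begin{equation}\label{keyeq}
\delta(f_*Q)=\sum_i\beta_i\,f_*(\partial Q/\partial\eta_i)
\end{equation}
for every homogeneous $Q$. For each of our bundles $E$, of rank $\rho$, write $\zeta_E=\sum\lambda_i\eta_i$ and put $\beta_E=\sum\lambda_i\beta_i$. Taking $Q=\eta_1^e(\sum\lambda_i\eta_i)^{\rho-1+j}$ and using \eqref{segre}, we find
\begin{equation}\label{segreeq}
\delta(s_j(E))=(\rho-1+j)\,\beta_E\,s_{j-1}(E)\qquad(j\ge1).
\end{equation}

First let $E=\sO\oplus L_i$, so $s_j(E)=\ell^j$ for $\ell=c_1(L_i)$. The cases $j=1,2$ read $\delta\ell=2\beta_E$ and $2\ell\,\delta\ell=3\ell\beta_E$. Thus $\ell\beta_E=0$. Since $\ell$ is ample and $n\ge3$, the hard Lefschetz theorem gives $\beta_E=0$, and so $\delta\ell=0$. Hence $\delta$ vanishes on $\cA^1$.

For general $E$, the case $j=1$ of \eqref{segreeq} now gives $\beta_E=0$, so $\delta$ kills every $s_j(E)$. Therefore $\delta$ vanishes on $\cA$, and $o_\psi=0$ by Lemma \ref{obslemma}(2). Finally, \eqref{keyeq} for $Q=\eta_i^{\dim Z-n+1}$ gives $\beta_i=0$. Thus $v=0$, and $\tau$ is injective.
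\end{proof}

\subsection{Subvarieties of $X$ itself}

Below the middle dimension, we can cut $Z$ down until it embeds in $X$. This use of general position is familiar from the smoothing of cycles; see \cite{KV}.

\begin{theorem}\label{insidethm}
Let $\cA=\Q[h,\alpha]$, for $\alpha$ of codimension $p$ and dimension $d=n-p$, with $3\le d<n/2$. Assume $(\dagger)$ and $\H^2(X,\sO_X)=0$. Then $\cA$ is liftable if and only if there is a smooth connected semiregular subvariety $V\subset X$ with $[V]=a\alpha+bh^p$ and $a\ne0$.

If in addition $\Sigma$ is smooth and $\ft=\H^1(X,T_X)$, then $V$ can be chosen with $\H^1(V,\sN_{V/X})=0$.
\end{theorem}

\begin{proof}
Existence of $V$ implies liftability, as in Theorem \ref{mainthm}. For the converse, take $f\co\cZ\to Y_\Cx$ as in \S\ref{conversesn}, and put $c=\dim Z-d$.

Ample classes are Zariski dense in $\Pi\ten\Q$. The classes $f_*(\eta^c)\in\cA^p=\Q\alpha+\Q h^p$, for $\eta\in\Pi$ ample, therefore span $f_*\Symm^c(\Pi\ten\Q)$. By \eqref{segre}, this contains every $s_p(E)$. Since the Segre classes generate $\cA$, we may choose $\eta$ with $f_*(\eta^c)=a\alpha+bh^p$ and $a\ne0$.

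Let $H'$ be a large power of the corresponding line bundle, and let $V\subset Z$ be a general intersection of $c$ members of $|H'|$. It is smooth and connected. The length $2$ subschemes of fibres of $f$ form a family of dimension $2\dim Z-n$. This is less than $2c$, and each such subscheme imposes $2c$ conditions on $V$. So $V$ contains none of them, and $f$ embeds $V$ in $X$, with class a positive multiple of $f_*(\eta^c)$. The equations of $V$ extend over a neighbourhood of $s$, giving a smooth family $\cV$ which embeds in both $\cZ$ and $Y_\Cx$.

Let $\sF$ be $\bT_\cZ$ or $f^*\bT_Y$. As $H'$ is large, Serre duality and vanishing give $\H^i(Z,\sF\ten H'^{-j})=0$ for $j\ge1$ and $i<\dim Z$. The Koszul resolution of $\sO_V$ then shows that $\H^i(Z,\sF)\cong\H^i(V,\sF|_V)$ for $i<d$. In particular,
\[
\H^2(V,\bT_\cZ|_V)=0,\qquad\H^1(V,\bT_Y|_V)\cong\H^1(X,\bT_Y).
\]
The same resolution bounds $\H^1(V,H')$ by the groups $\H^{1+j}(Z,H'^{1-j})$ for $0\le j\le c$. These all vanish, the case $j=1$ being $\H^2(X,\sO_X)=0$. Hence $\H^1(V,\sN_{V/Z})=0$.

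The second triangle in \eqref{triangles} for $\cV\subset\cZ$ now gives $\H^2(V,\bT_\cV)=0$. The same triangle for $\cV\subset Y_\Cx$ shows that every element of $\H^1(V,\sN_{V/X})$ is of the form $o_\psi$. We always have $\delta h=0$, because $\H^2(X,\sO_X)=0$. So $\tau(o_\psi)=0$ implies $\delta\alpha=0$, and then $o_\psi=0$ by Lemma \ref{obslemma}.

Under the final hypotheses, \eqref{baseseq} gives $\H^1(X,\bT_Y)=0$, and hence $\H^1(V,\sN_{V/X})=0$.
\end{proof}

\subsection{Algebraic classes in families}

\begin{corollary}\label{generalcor}
Take a smooth polarised family of $n$-folds, $n\ge3$, over a smooth connected complex variety. Assume that the fibres have $\H^1(\sO)=0$, and that the Kodaira--Spencer map at a general point has image $\{\xi:\xi\ctr h=0\}$. Let $X$ be a very general fibre. Then the ring of all algebraic classes on $X$ has a semiregular representative.

If also $\H^2(X,\sO_X)=0$, then for $3\le d<n/2$, the algebraic classes of dimension $d$ are spanned by smooth subvarieties $V\subset X$ with $\H^1(V,\sN_{V/X})=0$.
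\end{corollary}

\begin{proof}
By countability of the components of the Hilbert scheme, every algebraic class on $X$ stays algebraic on nearby fibres. Let $\cA$ be any graded algebra of such classes containing $h$. The germ of the base maps to $\Sigma$, surjectively on Zariski tangent spaces. So $\Sigma$ is smooth and this map is a submersion, and $\cA$ is liftable by Lemma \ref{smoothlemma}. Now apply Theorem \ref{mainthm}, and apply Theorem \ref{insidethm} to each algebraic class $\alpha$ of dimension $d$, including $h^{n-d}$.
\end{proof}

The variational Hodge conjecture concerns a smooth projective family $\pi$ over a smooth connected complex variety. It states that a global section of $R^{2p}\pi_*\Q$ which is algebraic on one fibre is algebraic on every fibre.

\begin{corollary}\label{vhccor}
The following are equivalent.
\begin{enumerate}
\item The variational Hodge conjecture holds.
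\item Let $(X,h)$ be a smooth polarised $n$-fold with $\H^1(\sO_X)=\H^2(\sO_X)=\H^2(T_X)=0$. Let $\alpha$ be an algebraic class of codimension $p$, with $3\le n-p<n/2$, which stays Hodge on all small deformations of $X$. Then some $a\alpha+bh^p$ with $a\ne0$ is the class of a smooth subvariety $V$ with $\H^1(V,\sN_{V/X})=0$.
\item Statement \textup{(2)} holds for rational varieties $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1), and take $(X,\alpha)$ as in (2). Then $\Sigma=\Def X$ is smooth. For a sufficiently ample embedding, the Hilbert scheme is smooth at $X$ and submersive over $\Def X$. On a smooth connected Zariski neighbourhood of $X$, all parallel transports of $\alpha$ are Hodge, by analytic continuation. They span a local system preserving a lattice and a definite form, so it has finite monodromy. Applying (1) on a finite \'etale cover shows that $\alpha$ stays algebraic. Lemma \ref{smoothlemma} and Theorem \ref{insidethm} give (2), which contains (3).

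Assume (3), and take a family of $n$-folds over $C$ with a section $\alpha$ of $R^{2p}\pi_*\Q$, algebraic at $s\in C$. The locus where $\alpha$ is algebraic is a countable union of closed subvarieties. It thus suffices to show that it contains an analytic neighbourhood of $s$, and we may take $C$ affine.

Spread out the family, the point $s$ and a cycle representing $\alpha_s$ over a smooth affine $\Q$-variety $U$. This gives $Y\to S\to U$, with $S$ smooth and affine over $U$, with a section $U\to S$, and with $C$ as a complex fibre of $S\to U$. After shrinking $U$, the map $S(\Cx)\to U(\Cx)$ is a topological fibre bundle with connected fibres. So $\alpha$ extends over the preimage of a ball in $U(\Cx)$. It is algebraic along the section, hence Hodge on that whole preimage by the theorem of the fixed part \cite[\S 4.1]{Deligne}.

Embed $Y$ in $S\times\bP^e$ with $e\ge2n+7$, and let $Y^\flat$ be the blow-up along $Y$. Write $\iota$ for the inclusion of the exceptional divisor, $\varpi$ for its projection to $Y$, and $\zeta$ for its tautological class. Apply Theorem \ref{familythm} to $Y^\flat\to S$, obtaining $q\co\cZ\to Y^\flat_\Cx$, of relative dimension $k$, say. The fibre $Z=\cZ_s$ is rational, and $\H^i(Z,T_\cZ|_Z)=0$ for $i\le2$. It follows that $\H^2(T_Z)=0$ and $T_sS\cong\H^1(T_Z)$. Thus $(S_\Cx,s)$ is the Kuranishi space of $Z$.

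On the fibres of $\cZ$ near $s$, consider the Hodge class
\[
\alpha'=c_1(H)^k\cdot q^*\iota_*(\zeta^{e-n-4}\varpi^*\alpha).
\]
It is algebraic at $s$, and its dimension $n-p+3$ is at least $3$ and less than $\frac12\dim Z$. By (3) and Kodaira's stability theorem \cite{Kodaira}, $\alpha'$ is algebraic on all nearby fibres. So is $\alpha$, since $\varpi_*(\zeta^2\iota^*q_*\alpha')$ is a non-zero multiple of it.
\end{proof}

\begin{corollary}\label{abcor}
\begin{enumerate}
\item Let $(X,h)$ be a polarised abelian variety of dimension at least $4$, of Weil type for an imaginary quadratic field. Let $\cA$ be generated by $h$ and the Weil classes. Then the Weil classes are algebraic on all small deformations of $(X,h)$ of Weil type if and only if $\cA$ has a semiregular representative.
\item The Hodge conjecture holds for all complex abelian varieties if and only if, for every abelian variety $A$ of dimension at least $2$, the ring of Hodge classes on $A\times A$ has a semiregular representative.
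\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{smoothlemma} and Theorem \ref{mainthm}, we need only check $(\dagger)$. The Kuranishi space of a complex torus is a neighbourhood of $0$ in $\Hom(\H^{1,0},\H^{0,1})$, and the Hodge filtration at $\xi$ is $\exp(\xi\ctr)F^\bullet$. The Hodge locus of a class $a$ is therefore cut out by the linear equations $\xi\ctr a=0$, so $\Sigma$ is smooth.

In (1), write $U=\H^1(\sO_X)=U_+\oplus U_-$ for the eigenspaces of the field. A deformation preserves the Weil classes exactly when it preserves the action of the field. The polarisation then identifies $\ft$ with $U_+\cdot U_-\subset\Symm^2U$. The kernel of the cup product $U\ten\Symm^2U\to\bigwedge^2U\ten U$ is $\Symm^3U$. A cubic form with all its partial derivatives in $U_+\cdot U_-$ is zero, which proves injectivity on $U\ten\ft$.

In (2), the divisor classes on $A\times A$ determine the action of $\mathrm{Mat}_2(\Q)$. So each element of $\ft$ has the form $(\xi,\xi)$, with $\xi\in\H^1(T_A)$. The cup product of $(u_1,u_2)$ with $(\xi,\xi)$ has mixed K\"unneth components $u_1\ten\xi$ and $u_2\ten\xi$, up to sign. It is thus injective on $\H^1(\sO)\ten\ft$.
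\end{proof}

\begin{remark}
By \cite{Markman}, the conditions of Corollary \ref{abcor}(1) hold for all abelian fourfolds of Weil type, and for sixfolds of discriminant $-1$. These Weil classes therefore have smooth semiregular representatives on every member of their families.
\end{remark}

\begin{remark}
If $\ft=0$, then $\Sigma$ is a reduced point and $(\dagger)$ is automatic. In that case $\cA$ has a semiregular representative exactly when its classes are algebraic on $X$, with no hypothesis on $\H^1(X,\sO_X)$.
\end{remark}

\end{document}
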